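\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue,hypertexnames=false]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}

\title{\bfseries A Telescoping Proof for\\ Symmetric Submodular Minimization from Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Woodruff~\cite{FW} showed that a nontrivial minimizer of a symmetric submodular function on $n$ elements can be found deterministically, in polynomial time, from $O(n^3)$ comparisons of function values. Their theorem also gives an inclusionwise-minimal minimizer over the nonempty members of any downward-closed family.

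We give a short, self-contained proof of the full theorem. One telescoping sum replaces both the inductive lemma of Iwata and Konno~\cite{IK}, on which the original proof relies, and its extension to rooted orderings. One invariant then gives optimality and minimality together. The proof works with the given function throughout and needs no auxiliary function or dummy element.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a set function $f:2^V\to\R$, with $|V|=n$, whose values are hidden. A \emph{value oracle} reports $f(S)$ for any set $S$ that we name. A \emph{comparison oracle}, in the model of Cohen-Addad et al.~\cite{CA}, takes two sets $S$ and $T$ and reports only the sign of $f(S)-f(T)$.

We call $f$ \emph{symmetric} when complementary sets have equal values, and \emph{submodular} when $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq V$. Applying the latter inequality to the sets $X\cup B$ and $P$ gives the \emph{diminishing returns} property
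\begin{equation}\label{eq:diminishing}
f(X\cup B)-f(X)\;\ge\; f(P\cup B)-f(P)
\qquad\text{whenever } X\subseteq P \text{ and } B\cap P=\emptyset .
\end{equation}

A symmetric submodular function attains its minimum at $\emptyset$ and $V$. Symmetric submodular function minimization (SFM) therefore asks for a \emph{nontrivial minimizer}, meaning a set of least value among the nonempty proper subsets of $V$. The standard example is a minimum cut in an undirected graph with nonnegative weights. Following~\cite{CA,FW}, we allow neither $\emptyset$ nor $V$ to appear in a comparison.

\subsection{Results}

We reprove the main theorem of Fox and Woodruff in both of its forms~\cite[Theorems~1.1 and~1.2]{FW}.

\begin{restatable}[Symmetric SFM from comparisons]{theorem}{Unconstrained}\label{thm:sfm}
A nontrivial minimizer of a symmetric submodular function on $n\ge2$ elements can be computed deterministically in polynomial time with $O(n^3)$ comparisons.
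\end{restatable}

The second form adds a constraint. A family $\cI\subseteq 2^V$ is \emph{downward closed} if $X\subseteq S\in\cI$ implies $X\in\cI$. We call the members of $\cI$ \emph{feasible}, and we call a set \emph{optimal} if it minimizes $f$ over $\cI\setminus\{\emptyset\}$.

\begin{restatable}[Downward-closed constraints]{theorem}{Constrained}\label{thm:constrained}
Suppose that $f$ is a symmetric submodular function on a set $V$ of size $n\ge2$, and that $\cI\subseteq2^V\setminus\{V\}$ is a downward-closed family with $|\cI|\ge2$. An optimal set that has no optimal proper subset can be computed deterministically in polynomial time with $O(n^3)$ comparisons and $O(n)$ membership queries to $\cI$.
\end{restatable}

The algorithm is that of Fox and Woodruff with lighter bookkeeping, and our contribution is its analysis. We do not revisit their further results on bounded edge weights or their lower bounds.

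\subsection{Technical overview}

The algorithm keeps a partition of $V$ into \emph{blocks}. It repeatedly orders the feasible blocks greedily and merges the last two.

The only earlier proof that we know has three layers. First, Iwata and Konno~\cite[Lemma~1]{IK} bound the value of a set that separates the last two elements of the ordering. They use induction on $n$, passing to a new function at each step and distinguishing two cases. Second, Fox and Woodruff~\cite[Corollary~2.3]{FW} extend this bound to orderings with a prescribed first element, the \emph{root}, by adding a suitable modular function. Third, they apply the extension to a contracted function with a dummy element, and verify the algorithm through two loop invariants and a separate minimality argument~\cite[Section~2.2]{FW}.

\paragraph{One sum replaces the first two layers (Lemma~\ref{lem:sum}).}
Start from an arbitrary set $B_0$ and add blocks $B_1,\ldots,B_k$, each time making the value of the union as small as possible. Let $d_i$ be the change in value at the step just \emph{after} $B_i$. Any later block could have been chosen at that step. By diminishing returns, adding a later block to any subset of $B_0\cup\cdots\cup B_i$ thus changes the value by at least $d_i$.

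Now assemble each side of a cut in order. For example, if $k=6$ and $S=B_2\cup B_3\cup B_6$, then $V\setminus S=B_0\cup B_1\cup B_4\cup B_5$, and
\[
f(S)\;\ge\; f(B_2)+d_2+d_3,
\qquad
f(V\setminus S)\;\ge\; f(B_0)+d_0+d_1+d_4 .
\]
Every block except the last on each side contributes its $d_i$. So when the cut separates the last two blocks, each of $d_0,\ldots,d_{k-2}$ appears exactly once, and the sum telescopes. The term $f(B_0)$ cancels, which is why the root needs no separate treatment.

\paragraph{One invariant replaces the third layer (Lemma~\ref{lem:invariant}).}
Up to and including the moment when an optimal block first appears, every optimal set is a union of blocks. Such a block must appear, since otherwise the algorithm could not stop. The first one is minimal, since an optimal proper subset would split it.

\subsection{Related work}

\paragraph{Symmetric SFM in the value-oracle model.}
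Merging the last two elements of a greedy ordering goes back to Nagamochi and Ibaraki~\cite{NI92} for graphs and to Queyranne~\cite{Queyranne} for symmetric submodular functions. Both use maximum-adjacency (MA) orderings, for which Fujishige~\cite{Fujishige} and Rizzi~\cite{Rizzi} gave further proofs. The minimum-capacity ordering used here is due to Iwata and Konno~\cite{IK}. Goemans and Soto~\cite{GS}, building on~\cite{NI98}, handled downward-closed families. From them we take the ideas of placing the infeasible blocks first and of returning the earliest best candidate.

\paragraph{Additive lower bounds from orderings.}
Bounding a submodular function below by increments along a chain is Edmonds' greedy argument~\cite{Edmonds}. Our inequality~\eqref{eq:side} is a version of it with the increments shifted by one position. The closest precedent is due to Xu~\cite[Section~3]{Xu}, who refines Queyranne's induction to obtain such a bound for MA orderings and adds it over the two sides of a cut. For singleton blocks, his bound corresponds to~\eqref{eq:side} after subtracting a modular function from $f$, so we do not claim this device as new. Xu uses it to represent all minimum cuts with a value oracle. We use it to analyze a comparison-based ordering with an arbitrary root.

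\paragraph{The comparison model.}
Cohen-Addad et al.~\cite{CA} asked whether comparisons suffice to find a weighted minimum cut in polynomial time. Fox and Woodruff~\cite{FW} answered this by observing that minimum-capacity orderings can be computed from comparisons, and they introduced the rooted version of these orderings.

\subsection{Organization}
Section~\ref{sec:proof} contains the whole proof and relies on no cited result. Section~\ref{sec:discussion} discusses the hypotheses and the query bound.

\section{Symmetric submodular minimization by comparisons}\label{sec:proof}

Throughout this section, $f:2^V\to\R$ is symmetric and submodular.

\subsection{Minimum-capacity orderings}\label{sec:orderings}

\begin{definition}[MC ordering from a starting set~{\cite{IK,FW}}]
Let $B_0,B_1,\ldots,B_k$ be disjoint sets with union $V$, where $k\ge2$ and only $B_0$ may be empty. Write $P_i\coloneqq B_0\cup\cdots\cup B_i$. We call $(B_1,\ldots,B_k)$ a \emph{minimum-capacity (MC) ordering from $B_0$} if
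\begin{equation}\label{eq:greedy}
f(P_{i+1})\;\le\; f(P_i\cup B_j)\qquad\text{for all } 0\le i<j\le k .
\end{equation}
\end{definition}

\begin{lemma}[Separating the last two blocks]\label{lem:sum}
Let $(B_1,\ldots,B_k)$ be an MC ordering from $B_0$. Let $S$ be a union of some of $B_1,\ldots,B_k$ that contains exactly one of $B_{k-1}$ and $B_k$, and let $B_s$ be the first of these $k$ blocks to lie in $S$. Then
\[
2f(S)\;\ge\; f(B_s)+f(B_k).
\]
\end{lemma}

\begin{proof}
Put $d_i\coloneqq f(P_{i+1})-f(P_i)$ for $0\le i<k$. Take any indices $0\le i_1<\cdots<i_t\le k$, and write $X_r\coloneqq B_{i_1}\cup\cdots\cup B_{i_r}$. For $r<t$ we have $X_r\subseteq P_{i_r}$, so~\eqref{eq:diminishing} and~\eqref{eq:greedy} give
\[
f(X_{r+1})-f(X_r)\;\ge\; f(P_{i_r}\cup B_{i_{r+1}})-f(P_{i_r})\;\ge\; d_{i_r}.
\]
Summing over $r$ yields
\begin{equation}\label{eq:side}
f(B_{i_1}\cup\cdots\cup B_{i_t})\;\ge\; f(B_{i_1})+d_{i_1}+\cdots+d_{i_{t-1}} .
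\end{equation}
Apply~\eqref{eq:side} once to the indices $i\ge1$ with $B_i\subseteq S$, and once to the remaining indices in $\{0,\ldots,k\}$. The first sequence starts at $s$ and the second starts at $0$. One ends at $k-1$ and the other at $k$. Adding the two inequalities therefore gives
\[
f(S)+f(V\setminus S)\;\ge\; f(B_s)+f(B_0)+\sum_{i=0}^{k-2}d_i\;=\;f(B_s)+f(P_{k-1}).
\]
By symmetry, $f(V\setminus S)=f(S)$ and $f(P_{k-1})=f(B_k)$.
\end{proof}

Given $B_0$ and the other $k$ blocks, we compute an MC ordering by choosing $B_{i+1}$ to minimize $f(P_i\cup B)$ over the $k-i$ blocks $B$ not yet placed. This takes $k-i-1$ comparisons, for a total of $\binom k2$. Comparisons occur only while at least two blocks remain unplaced, so every compared set is nonempty and differs from $V$.

\subsection{Minimization over a downward-closed family}

Let $\cI$ be as in Theorem~\ref{thm:constrained}. Since $|\cI|\ge2$, an optimal set exists.

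\begin{algorithm}[H]
\caption{Ordering and merging}\label{alg:main}
\begin{algorithmic}[1]
\State Let $\Pi$ be the partition of $V$ into singletons, and let $L$ be a list of its feasible blocks
\While{$\Pi$ has at least two feasible blocks}
  \State Let $B_0$ be the union of the infeasible blocks of $\Pi$ \Comment{Possibly empty}
  \State Arrange the feasible blocks in an MC ordering $(B_1,\ldots,B_k)$ from $B_0$
  \State Replace $B_{k-1}$ and $B_k$ in $\Pi$ by their union, and append the union to $L$ if it is feasible
\EndWhile
\State \Return the earliest entry of $L$ among those of least value
\end{algorithmic}
\end{algorithm}

Call a partition \emph{safe} if every optimal set is a union of its blocks.

\begin{lemma}[Safety lasts until an optimal block appears]\label{lem:invariant}
If the current partition $\Pi$ is safe and has no optimal block, then Algorithm~\ref{alg:main} performs another iteration, and the resulting partition is safe.
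\end{lemma}

\begin{proof}
Let $S$ be any optimal set. It is a union of at least two blocks, and these are feasible because $\cI$ is downward closed. Hence another iteration takes place. No block is optimal, so $f(B_i)>f(S)$ for all $1\le i\le k$. By Lemma~\ref{lem:sum}, $S$ must then contain both of $B_{k-1},B_k$ or neither, and it remains a union of blocks after the merge.
\end{proof}

\Constrained*

\begin{proof}
Each iteration lowers the number of feasible blocks, so there are at most $n-1$ iterations. The initial partition is safe. By Lemma~\ref{lem:invariant}, the algorithm therefore reaches a partition with an optimal block, and the first such partition $\Pi^*$ is safe.

The list $L$ records all feasible blocks in order of creation. Hence the output $T$ is the earliest optimal block, and it belongs to $\Pi^*$. Any optimal subset of $T$ is a nonempty union of blocks of $\Pi^*$, so it equals $T$.

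At most $2n-1$ blocks are ever created, and each needs one membership query. The orderings take at most $\sum_{k=2}^n\binom k2=\binom{n+1}{3}$ comparisons. The final scan of $L$ takes at most $2n-2$ more, all between nonempty feasible sets, none of which is $V$. The remaining work consists of forming $O(n^3)$ unions of sets, so the running time is polynomial.
\end{proof}

\Unconstrained*

\begin{proof}
Apply Theorem~\ref{thm:constrained} to the family of all proper subsets of $V$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with one observation and one open question.

\begin{enumerate}
\item \textbf{Weaker hypotheses.}
The proof of Lemma~\ref{lem:sum} uses submodularity only for the pairs $X_{r+1},P_{i_r}$ with $i_r\le k-2$. If $X_r=P_{i_r}$, that inequality is an identity. Otherwise the two sets \emph{cross}: their intersection, both differences, and the complement of their union are nonempty. So both theorems hold for symmetric functions that are submodular only on crossing pairs, as was known for value oracles~\cite{GS}.

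\item \textbf{The number of comparisons.}
Fox and Woodruff~\cite{FW} prove a lower bound of $\Omega(n\log n)$ comparisons and ask whether the gap to $O(n^3)$ can be narrowed. Our proof leaves this open. For any one set $S$, Lemma~\ref{lem:sum} uses only $k-1$ of the inequalities in~\eqref{eq:greedy}, but which ones depends on $S$. Can a safe merge be found with $o(k^2)$ comparisons, on average over the iterations?
\end{enumerate}

\paragraph{AI disclosure.}
This paper, including its proofs, was written by Claude, an AI model. The proofs have not been machine-checked.

\end{document}
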